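\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EM}{\mathbb K}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
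\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Non-stable K-theory and the Index Theorem\\ for Boutet de Monvel's Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fA$ be the $C^*$-closure of Boutet de Monvel's algebra on a compact connected $n$-manifold $X$ with nonempty boundary. Melo, Schick, and Schrohe proved that
$$K_i(\fA/\fK)\cong K^i(X)\oplus K^{1-i}(T^*X^\circ),$$
using a splitting which was not known to be natural. We show that it is natural, and we remove the stabilization from their theorem. For a bundle of any rank $k$, the elliptic elements of $\fA$ have the weak homotopy type of the loop space of a space of maps $(V,W)\to(BU,BU(k))$, with an explicit finite pair $(V,W)$. This yields the exact stable range for every $X$. In particular, the $K$-class is a complete homotopy invariant for $k\ge n$; if $\partial X$ is disconnected, this fails for every $k<n$. In all ranks we compute the group of homotopy classes up to torsion at the primes less than $n$. The additional invariants live on the boundary and lead to a refinement of the index theorem.
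\medskip

{\bf Math.\ Subject Classification}: 58J32, 19K56, 46L80, 55R40
\end{abstract}

\section*{Introduction}

After a reduction of its order, an elliptic boundary value problem becomes a Fredholm operator of order zero in Boutet de Monvel's calculus \cite{B}. Its index is computed by deforming it, and the deformations used for this purpose are stable ones: first one adds the identity on a large auxiliary bundle. Accordingly, $K$-theory classifies elliptic problems only up to stable homotopy. The subject of this article is the classification on a fixed bundle. It turns out that $K$-theory gives the complete answer once the number of equations reaches the dimension of the manifold, while smaller systems have further invariants.

Let us fix the setting. Throughout, $X$ is a compact connected Riemannian manifold of dimension $n\ge2$ with interior $X^\circ$ and boundary $\partial X\neq\emptyset$. We take a hermitian bundle $E$ of rank $k\ge1$ over $X$ and a hermitian bundle $F$, possibly zero, over $\partial X$. The classical operators
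$$
A=\begin{pmatrix}P_++G&K\\T&S\end{pmatrix}
$$
of order and class zero in the calculus form a $*$-algebra $\cA$ of bounded operators on $L^2(X,E)\oplus L^2(\partial X,F)$. We write $\fA$ for its norm closure and $\fK$ for the compact operators. An element of $\fA$ is Fredholm precisely when it is elliptic, that is, when its principal symbol $\sigma(A)$ and its boundary symbol $\gamma(A)$ are invertible. The elliptic elements form an open subset $\Ell(E,F)$ of $\fA$.

Following Atiyah and Bott \cite{AB}, Boutet de Monvel assigned to each elliptic operator a class in the compactly supported $K$-theory of $T^*X^\circ$. Melo, Schick, and Schrohe \cite[Theorems 1 and 2]{MSS}, building on work of Melo, Nest, and Schrohe \cite{MNS}, placed this construction in natural exact sequences
\begin{equation}\label{mss}
0\to K^i(X)\xrightarrow{m_*}K_i(\fA/\fK)\xrightarrow{p}K^{1-i}(T^*X^\circ)\to0,\qquad i=0,1,
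\end{equation}
where $m$ is the inclusion of the multiplication operators. They showed that the sequences split and gave a $K$-theoretic proof of Boutet de Monvel's formula
\begin{equation}\label{bdm}
\ind A=\ind_t(p[A]),
\end{equation}
with the topological index $\ind_t$. The index theorem was extended to families in \cite{MSS2}. Debord and Skandalis \cite{DS} treated a similar calculus on Lie groupoids. Homotopy classifications are also due to Savin, Sternin, and Schulze \cite{SSS} for classical problems and to Ewert, Savin, and Schrohe \cite{ESS} for problems with shifts. All these results are stable. We shall take \eqref{mss}, \eqref{bdm}, and the description of $\fA/\fK$ recalled in Section 1 as known.

The splitting in \cite{MSS} requires the choice of a nowhere vanishing $1$-form $s$ on $X$, and its naturality was left open. It is equivalent to the left inverse
$$\rho_s\colon\fA/\fK\to C(X,\End E),\qquad [A]\mapsto\sigma(A)\circ(s/|s|),$$
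of $m$. For families such a form need not exist, as was pointed out in \cite{MSS2}. After some preparations from homotopy theory in Section 2, we begin Section 3 by settling this point.

\begin{theorem}\label{t1}
The map $\rho$ induced by $\rho_s$ in $K$-theory is independent of $s$. Hence we have isomorphisms
$$(\rho,p)\colon K_i(\fA/\fK)\longrightarrow K^i(X)\oplus K^{1-i}(T^*X^\circ)$$
which are natural under diffeomorphisms. For families of manifolds over a finite graph, \eqref{mss} remains split exact. For every even $n$, however, there is a family over a closed surface for which $m_*$ is not injective.
\end{theorem}

We then turn to the non-stable theory. Let
$$\Sigma=S^*X\cup B^*X|_{\partial X}$$
be the boundary of the coball bundle, a closed orientable manifold of dimension $2n-1$ which contains $S^*\partial X$. Denote the inner unit conormal by $\nu$. Collapsing each diameter $\{t\nu_x:|t|\le1\}$, $x\in\partial X$, to a point, we obtain from $\Sigma$ a space $V$. Let $W\subset V$ be the image of $S^*X$, and put
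$$\cM_k=\Map\big((V,W),(BU,BU(k))\big).$$
Thus a point of $\cM_k$ is a stable vector bundle over $V$ which is represented over $W$ by a bundle of rank $k$. The pull-back of $E$ is such a point.

We write $\fS$ for the algebra $\fA/\fK$ in the case $E=\C$, $F=0$, and $\cP_k(\fS)$ for the space of all matrix projections over $\fS$ whose principal symbol has rank $k$. The sign $\simeq$ stands for a chain of weak homotopy equivalences.

\begin{theorem}\label{t2}
For all $k\ge1$, all $E$ of rank $k$, and all $F$,
$$\cP_k(\fS)\simeq\cM_k\qquad\text{and}\qquad\Ell(E,F)\simeq\Omega(\cM_k,E).$$
The passage to $K$-theory corresponds to the inclusion $\cM_k\to\Map(V,BU)$.
\end{theorem}

These two equivalences are the finite rank versions of \eqref{mss} for $i=0$ and $i=1$. They allow us to study the stabilization maps
$$\kappa_j\colon\pi_j\Ell(E,F)\longrightarrow K_{j+1}(\fA/\fK)\cong K^{j+1}(X)\oplus K^j(T^*X^\circ),\qquad j\ge0.$$
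Homology and cohomology have integer coefficients unless others are shown. Set
$$h=\min\{q:H_q(X,\partial X)\ne0\},\qquad d=\max\{n,\,2n-1-h\}.$$
Since $1\le h\le n$, we have $n\le d\le2n-2$.

\begin{theorem}\label{t3}
Let $2k\ge d$. The components of $\cP_k(\fS)$ correspond bijectively to the elements of rank $k$ in $K_0(\fS)$. The map $\kappa_j$ is bijective for $j<2k-d$ and surjective for $j=2k-d$. This range is optimal for every $X$, $E$, and $F$: for $j=2k-d$ there is an exact sequence
$$0\to\coker\kappa_{j+1}\to H^d(W)\to\ker\kappa_j\to0,$$
and $H^d(W)\neq0$. In particular, $\kappa_0$ and $\kappa_1$ are bijective whenever $k\ge n$.
\end{theorem}

Outside this range we use Chern classes. Those of index greater than $k$ vanish over $W$ for a canonical reason, and so they define classes on the boundary. We write $H'_{\rm ev}$ and $H'_{\rm odd}$ for the sums of the homology groups in the even, respectively odd, degrees less than $2(n-k)$.

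\begin{theorem}\label{t4}
Let $k\ge1$ be arbitrary.

{\rm(a)} For each $j\ge0$, the Chern classes define a homomorphism
$$z=(z_r)_{r\ge1}\colon\ \pi_j\Ell(E,F)\longrightarrow\bigoplus_{r=1}^kH_{2(n-r)+j}(\Sigma)\ \oplus\ \bigoplus_{r>k}H_{2(n-r)+j}(S^*\partial X).$$
Its kernel and cokernel are finite, and their orders involve only primes less than $n+j/2$. For $r>k$, the part of $z_r$ over a component of $\partial X$ depends only on the boundary symbol over that component.

{\rm(b)} There are an exact sequence of groups
\begin{multline}\label{gamma}
K_0(\fA/\fK)\oplus H'_{\rm odd}(S^*\partial X)\to H'_{\rm odd}(\Sigma)\to\Gamma\\
\to K_1(\fA/\fK)\oplus H'_{\rm ev}(S^*\partial X)\to H'_{\rm ev}(\Sigma)
\end{multline}
and a homomorphism $\pi_0\Ell(E,F)\to\Gamma$ lifting $(\kappa_0,z_{k+1},\dots,z_n)$. The order of its kernel and the index of its image are finite and involve only primes $\le n-k$. The outer maps in \eqref{gamma} are the differences of Chern class maps and the maps induced by $S^*\partial X\subset\Sigma$.
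\end{theorem}

Here $H_q(\Sigma)$ is $H_q(X)$ for $q<n$ and $H^{2n-1-q}(X)$ for $q\ge n$. The following consequences hold without ignoring any torsion. We denote by $\beta$ the number of components of $S^*\partial X$; for $n\ge3$ it is that of $\partial X$.

\begin{corollary}\label{c5}
{\rm(a)} The following are equivalent for every $X$: $k\ge n$; every element of $\Ell(E,F)$ is homotopic to an operator $A\oplus1_F$ whose boundary symbol is given by an automorphism of $E|_{\partial X}$.

{\rm(b)} If $\beta>1$, then $\kappa_0$ is injective if and only if $k\ge n$. Otherwise its kernel is infinite.

{\rm(c)} If $k=n-1$ and $H_1(\partial X)\to H_1(X)$ is onto, then $(\kappa_0,z_n)$ is injective, and
$$\pi_0\Ell(E,F)\cong K^1(X)\oplus K^0(T^*X^\circ)\oplus\Z^{\beta-1}.$$

{\rm(d)} If $k=1$, then $\pi_0\Ell(E,F)\cong H^1(X)\oplus K^1(S^*\partial X)$.
\end{corollary}

We have no closed formula for the remaining torsion. Such a formula would include the homotopy groups of $S^3$, see Remark \ref{spheres}.

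In Section 4 we express the index by the new invariants. Let $\bar c_a$ and $\cT_b$ be the components of degree $2a$ and $2b$ of the inverse total Chern class $c(E)^{-1}$ and of the Todd class $\cT$ of $TX\otimes\C$. For $0\le q<n$ put
$$\tau_q=\sum_{a+b=q}\frac{\bar c_a\,\cT_b}{(n-1-b)!}\ \in H^{2q}(X;\Q).$$
The same letters will denote the pull-backs of these classes.

\begin{theorem}\label{t6}
With the orientation of $\Sigma$ fixed in Section 4,
\begin{equation}\label{index}
\ind A=\sum_{r=1}^n\langle\tau_{n-r},z_r(A)\rangle,\qquad A\in\Ell(E,F).
\end{equation}
Each term with $r>k$ is a sum over the components of $\partial X$, and each summand is by itself a homotopy invariant of the boundary symbol over that component. The terms with $r\le k$ vanish if $2k\le n$.

If $X\subset\R^n$, $E$ is trivial, and $k<n$, write $z_n(A)=(g_1,\dots,g_\beta)\in H_0(S^*\partial X)=\Z^\beta$. Then
\begin{equation}\label{flat}
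\ind A=\frac{g_1+\dots+g_\beta}{(n-1)!}.
\end{equation}
For $k=n-1$, every $\beta$-tuple of integers whose sum is divisible by $(n-1)!$ occurs.
\end{theorem}

For example, an elliptic $2\times2$ system on a spherical shell in $\R^3$ has a separate index on each of the two boundary spheres, and these can be $1/2$ and $-1/2$. Formula \eqref{flat} also shows that, for $j=0$, no prime less than $n$ can be omitted in Theorem \ref{t4}(a).

Several of our tools are taken from earlier work. Non-stable $K$-theory was developed by Rieffel \cite{Ri} and Thomsen \cite{Ts}. The fact that a stable ideal does not contribute to the difference between the stable and the non-stable groups goes back to \cite{Ts}; Lemma \ref{cart} is a version of it for spaces of projections. Relative Chern classes are due to Kervaire \cite{Ke}, and the study of mapping spaces by means of Eilenberg--MacLane spaces to Thom \cite{Th}. The disappearance of the interior terms in Theorem \ref{t6} is the counterpart of the vanishing results for small systems on closed manifolds in \cite[\S2]{AS}.

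\section{Elliptic Operators and the Symbol Algebra}

\subsection{Reduction to Invertible Symbols}

By the Bartle--Graves theorem, the quotient map $\fA\to\fA/\fK$ has a continuous section. Its fibers are convex, so $\Ell(E,F)$ is homotopy equivalent to the group of invertibles in $\fA/\fK$, and hence to the unitary group $U(\fA/\fK)$.

Our results apply equally to the elliptic elements of $\cA$ with the Fr\'echet topology. Indeed, $\cA\to\fA$ is a continuous linear map with dense range, and such a map restricts to a weak equivalence over every open set \cite{Pa2}. They also cover operators of order and class zero from $(E,F)$ to another pair of bundles: if one elliptic operator $A_0$ of this kind exists, composition with $A_0$ is a homotopy equivalence from $\Ell(E,F)$ to the space of all of them. A parametrix of $A_0$ gives a homotopy inverse.

\subsection{The Structure of the Symbol Algebra}

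The space $W$ is $S^*X$ with $\nu_x$ and $-\nu_x$ identified for each $x\in\partial X$. This identification reflects the transmission condition. Let $Y$ be the quotient of $S^*X$ in which every fiber over $\partial X$ is collapsed to a point. It is also a quotient of $V$. We quote the following from \cite{MNS} and \cite[Section 1.3]{MSS} for parts (a) and (b), and from \cite[Section 2]{MSS2} for part (c).

\begin{theorem}\label{known}
{\rm(a)} The map $(\sigma,\gamma)$ identifies $\fA/\fK$ with the algebra of all pairs $(a,w)$ such that $a\in C(W,\End E)$, $w$ is a norm continuous family of operators on $(L^2(\R_+)\otimes E)\oplus F$ over $S^*\partial X$, and
$$w(x',\xi')-\big(a(x',\xi',D_n)_+\oplus0\big)$$
is compact for all $(x',\xi')$. In particular, we have an exact sequence
\begin{equation}\label{ext}
0\to C\big(S^*\partial X,\fK(L^2(\R_+))\big)\to\fS\xrightarrow{\sigma}C(W)\to0.
\end{equation}

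{\rm(b)} The inclusion $C(\partial X)\to\gamma(\fS)$ induces an isomorphism in $K$-theory.

{\rm(c)} So does the homomorphism $\iota\colon C(Y)\to\fS$, $a\mapsto(a,a|_{\partial X}\cdot1)$. This remains true for families of manifolds over a compact base, with $Y$ formed fiberwise.
\end{theorem}

Represent $E$ and $F$ by matrix projections $e_E$ over $C(X)$ and $e_F$ over $C(\partial X)$, and let $f_F$ be the tensor product of $e_F$ with a rank one projection on $L^2(\R_+)$. Then $f_F$ is a matrix over the ideal in \eqref{ext}, and (a) shows that
\begin{equation}\label{corner}
\fA/\fK\cong eM_N(\fS)e,\qquad e=f_F\oplus e_E,
\end{equation}
for suitable $N$. This corner is full, because $k\ge1$. We use it to identify $K_i(\fA/\fK)$ with $K_i(\fS)$.

\subsection{The Topology of the Pair $(V,W)$}

The pair $(V,W)$ is a finite CW pair of dimension $2n-1$. Recall that a map is $q$-connected if it is bijective on $\pi_i$ for $i<q$ and surjective on $\pi_q$.

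\begin{lemma}\label{top}
{\rm(a)} The quotient maps $\Sigma\to V\to Y$ are homotopy equivalences, and the projection $\pi\colon\Sigma\to X$ is $n$-connected.

{\rm(b)} Poincar\'e duality turns $H^q(V,W)\to H^q(V)$ into the map
$$H_{2n-1-q}(S^*\partial X)\to H_{2n-1-q}(\Sigma)$$
induced by the inclusion.

{\rm(c)} We have $H^d(W)\neq0$, and $H^q(W;G)=0$ for $q>d$ and all abelian groups $G$.
\end{lemma}

\begin{proof}
(a) Each quotient map is the push-out, along a cofibration, of the projection onto $\partial X$ of a bundle which contracts radially to its zero section. It is therefore a homotopy equivalence.

As $X$ is connected and has a boundary, it has a handle decomposition with indices at most $n-1$. The coball bundle is trivial over each handle, so the $2n$-manifold $B^*X$ has a decomposition with the same indices. The dual decomposition builds $B^*X$ from $\Sigma$ with handles of index at least $n+1$. Hence $\Sigma\to B^*X\simeq X$ is $n$-connected.

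(b) The set $O=V\setminus W$ consists of the covectors $(\xi',\xi_n)$ over $\partial X$ with $|\xi|<1$ and $\xi'\ne0$. It is open in $\Sigma$ and homeomorphic to $S^*\partial X\times\R^2$. Now $H^q(V,W)=H^q_c(O)\cong H_{2n-1-q}(O)$, and duality is natural for open inclusions.

(c) Up to homotopy, $W$ arises from $S^*X$ by attaching $\partial X\times[-1,1]$ along the sections $\pm\nu$. This gives, with any coefficients, an exact sequence
$$H^{q-1}(S^*X)\xrightarrow{\ \alpha\ }H^{q-1}(\partial X)\to H^q(W)\to H^q(S^*X)\to H^q(\partial X),$$
where $\alpha=\nu^*-(-\nu)^*$. The cohomology of $X$ and of $\partial X$ vanishes in degrees $\ge n$. With the orientation system $\Z^w$, the Gysin sequence and duality thus yield
$$H^q(W)\cong H^q(S^*X)\cong H^{q-n+1}(X;\Z^w)\cong H_{2n-1-q}(X,\partial X),\qquad q>n.$$
In view of the universal coefficient theorem, it only remains to show that $H^n(W;\Z/2)\ne0$.

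Extend $\nu$ to a $1$-form $\omega$ on $X$ with nondegenerate zeros, $N$ in number. Consider the sections $\pm\omega/|\omega|$ outside small balls around the zeros. They show that both $\nu_*[\partial X]$ and $(-\nu)_*[\partial X]$ equal $N$ times the class of a fiber in $H_{n-1}(S^*X;\Z/2)$. So every class in the range of $\alpha$ vanishes on $[\partial X]$, and $\alpha$ does not map onto $H^{n-1}(\partial X;\Z/2)$.
\end{proof}

We can now identify $K_i(\fA/\fK)$ with $K^i(Y)=K^i(V)=K^i(\Sigma)$. Then $m_*$ becomes $\pi^*$, and $p$ becomes the connecting map
$$\delta\colon K^i(\Sigma)\to K^{i+1}(B^*X,\Sigma)=K^{i+1}(T^*X^\circ).$$
Indeed, by \cite[Sections 3 and 4]{MSS}, $K_i(\fS)$ is generated by the images of $K^i(X)$ and $K^i(S^*X^\circ)$. On the first, $p$ vanishes, and on the second it is the connecting map of $(B^*X^\circ,S^*X^\circ)$. The same is true of $\delta$.

\section{Preliminaries from Homotopy Theory}

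\begin{definition}
Let $D$ be a unital $C^*$-algebra with a unital homomorphism $\sigma\colon D\to C(L)$, $L$ compact. For $k\ge0$, $\cP_k(D)$ is the space of projections $e$ in $M_\infty(D)=\bigcup_NM_N(D)$ such that $\sigma(e)$ has constant rank $k$. We let $\cP(D)$ be the union of the $\cP_k(D)$ under the maps $e\mapsto1\oplus e$. All unions carry the inductive limit topology.
\end{definition}

We take $BU(k)=\cP_k(\C)$ and $BU=\cP(\C)$. A compact subset of any of these unions lies in a finite stage. For the purposes of homotopy theory we therefore have
$$\cP_k(C(L))=\Map(L,BU(k)),\qquad\cP(C(L))=\Map(L,BU).$$

The partial isometries $v\in M_\infty(D)$ with $v^*v=e$ form a weakly contractible space, and $v\mapsto vv^*$ is a principal fibration over the component of $e$. This gives the standard equivalence
\begin{equation}\label{loop}
\Omega(\cP_k(D),e)\simeq U(eM_\infty(D)e),
\end{equation}
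which is compatible with homomorphisms and direct sums. In the limit, $\pi_j\cP(D)=K_j(D)$ for $j\ge1$ and every base point, while $\pi_0\cP(D)$ is the subgroup of elements of rank zero in $K_0(D)$.

\begin{lemma}\label{cart}
Let $R$ be a finite complex, $H$ a separable Hilbert space of infinite dimension, and
$$0\to C(R,\fK(H))\to D\xrightarrow{\sigma}C(L)\to0$$
a unital extension. Suppose that there is a unital homomorphism $\gamma$ from $D$ to the norm continuous functions $C(R,\cB(H))$ which is the identity on the ideal. Then, for $k\ge1$, $l\ge0$, and $f\in\cP_l(D)$, the square
$$
\begin{CD}
\cP_k(D)@>{f\oplus\,\cdot}>>\cP_{k+l}(D)\\
@V{\sigma}VV@VV{\sigma}V\\
\cP_k(C(L))@>{\sigma(f)\oplus\,\cdot}>>\cP_{k+l}(C(L))
\end{CD}
$$
is homotopy cartesian.
\end{lemma}

\begin{proof}
A surjection of unital $C^*$-algebras induces a locally trivial map between the spaces of projections, possibly with empty fibers. In fact, the projections $q$ near $q_0$ can be written $e^{ia(q)}q_0e^{-ia(q)}$ with $a(q)$ selfadjoint and continuous in $q$, and $a$ has a continuous selfadjoint lift by the Bartle--Graves theorem. The vertical maps are thus Serre fibrations, and it suffices to compare their fibers.

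Let $q\in M_N(C(L))$ be a projection of rank $k$, where $N>k$, and choose a selfadjoint lift $y\in M_N(D)$. If $g$ is a selfadjoint matrix over the ideal, then $(y+g)^2-(y+g)$ is again a matrix over the ideal. Hence $y+g$ is a projection if and only if $\gamma(y)+g$ is one. The projections in $M_N(D)$ over $q$ are therefore the sections of a bundle over $R$. It is obtained from the bundle of the projections in $\cB(H^N)$ over those in the Calkin algebra by pulling back along $t\mapsto\gamma(y)(t)\bmod\fK$.

Both $q$ and $1-q$ are full in $M_N(C(L))$, so none of these Calkin projections is $0$ or $1$. The fiber at $t\in R$ is consequently a restricted Grassmannian
$$\Gr(e_0)=\{e\in\cB(H^N):e=e^*=e^2,\ e-e_0\in\fK\},$$
with a projection $e_0$ of infinite rank and corank.

The group $U_\fK(H^N)$ of unitaries in $1+\fK$ acts on $\Gr(e_0)$ with local sections. Its orbits are the components, and the essential codimension relative to $e_0$ puts them in bijection with $\Z$, see \cite{BDF}. The stabilizer of $e$ is $U_\fK(eH^N)\times U_\fK((1-e)H^N)$. An inclusion of infinite-dimensional Hilbert spaces induces a homotopy equivalence of the groups $U_\fK$ by \cite{Pa1}, and adding a fixed projection preserves the essential codimension. It follows that
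$$\Gr(e_0)\to\Gr(\gamma(f)(t)\oplus e_0),\qquad e\mapsto\gamma(f)(t)\oplus e,$$
is a weak equivalence. A fiberwise weak equivalence of bundles over a finite complex induces a weak equivalence of the spaces of sections; in particular, one is empty exactly if the other is. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{definition}
Let $\Pi$ be a set of primes. A homomorphism of groups is a \emph{$\Pi$-isogeny} if the order of its kernel and the index of its image are finite and have all their prime factors in $\Pi$.
\end{definition}

Compositions of $\Pi$-isogenies are $\Pi$-isogenies, since each of the two numbers divides the product of the corresponding numbers for the factors.

\begin{lemma}\label{isog}
Let $T\to T'$ be a map of simply connected spaces whose homotopy fiber $G$ is simply connected and has finite homotopy groups. Let $L$ be a finite complex with $H^q(L)=0$ for $q>d'$, and let $M\to M'$ be a homotopy pull-back of $\Map(L,T)\to\Map(L,T')$. Then, for $i\ge1$ and every base point, $\pi_iM\to\pi_iM'$ is a $\Pi$-isogeny, where $\Pi$ consists of the primes which divide the order of some $\pi_qG$ with $q\le d'+i$.
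\end{lemma}

\begin{proof}
The map has a Moore--Postnikov tower of principal fibrations $T_q\to T_{q-1}$ with fibers $K(\pi_qG,q)$, $q\ge2$, and $T_1=T'$, see \cite[Theorem 4.71]{H}. Let $M_q\to M'$ be the corresponding pull-back of $\Map(L,T_q)\to\Map(L,T')$. The fibration sequences $M_q\to M_{q-1}\to\Map(L,K(\pi_qG,q+1))$ give exact sequences of groups
$$H^{q-i}(L;\pi_qG)\to\pi_iM_q\to\pi_iM_{q-1}\to H^{q+1-i}(L;\pi_qG).$$
The outer groups vanish for $q>d'+i$. For the other $q$ they are finite, and the prime factors of their orders lie in $\Pi$. Finally, $\pi_iM=\pi_iM_q$ for large $q$.
\end{proof}

We shall apply this to two maps. Put
$$\EM=\prod_{r\ge1}K(\Z,2r),\qquad\EM_{>k}=\prod_{r>k}K(\Z,2r).$$
Restriction from $H^*(BU)$ to $H^*(BU(k))$ is onto, and its kernel contains the Chern classes $c_r$ with $r>k$. These therefore lift uniquely to $H^{2r}(BU,BU(k))$. We represent the Chern classes by a map $c\colon BU\to\EM$ whose component $c_{>k}\colon BU\to\EM_{>k}$ sends $BU(k)$ to the base point. Then $BU(k)$ maps to the homotopy fiber $B'$ of $c_{>k}$.

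\begin{lemma}\label{fibers}
The homotopy fibers $G$ of $c\colon BU\to\EM$ and $G'$ of $BU(k)\to B'$ are simply connected and have finite homotopy groups. For a prime $\ell$, there is no $\ell$-torsion in $\pi_qG$ if $q\le2\ell$, and none in $\pi_qG'$ if $q\le2k+2\ell-3$.
\end{lemma}

\begin{proof}
By Bott's theorem \cite{Bt}, $c_r$ takes the value $\pm(r-1)!$ on a generator of $\pi_{2r}BU$. So $\pi_{2r-1}G=\Z/(r-1)!$ and $\pi_{2r}G=0$, which proves the assertions on $G$.

Passing to the fibers over $BU$, we see that $G'$ is also the fiber of a map
$$u\colon U/U(k)\longrightarrow\prod_{r>k}K(\Z,2r-1)$$
of $2$-connected spaces of finite type. Pulled back further to $U=\Omega BU$, the fundamental classes become the suspensions $y_r$ of the $c_r$. By \cite{Bo}, $H^*(U/U(k))$ maps isomorphically onto the exterior algebra on $y_{k+1},y_{k+2},\dots$ in $H^*(U)$. Thus $u$ is a rational equivalence.

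In degrees less than $2r-1+2(\ell-1)$, the cohomology of $K(\Z,2r-1)$ with coefficients in $\Z/\ell$ is spanned by $1$ and the fundamental class \cite{Ca}. Hence $u$ is an isomorphism on cohomology with these coefficients in degrees $\le2k+2\ell-2$. By Serre's form of the Whitehead theorem \cite{Se}, the relative homotopy groups of $u$ are finite, and of order prime to $\ell$ in these degrees. The relative group in degree $q+1$ is $\pi_qG'$.
\end{proof}

\section{Stable and Non-stable K-theory of Boutet de Monvel's Algebra}

\subsection{The Splitting}

For the first assertion of Theorem \ref{t1} we may take $E=\C$ and $F=0$, since $\rho_s$ is compatible with the full corner \eqref{corner}. We also assume $|s|=1$. The homomorphism $\rho_s\circ\iota$ is the pull-back along $s\colon X\to S^*X\to Y$. By Theorem \ref{known}(c), it suffices to show that the homotopy class of $s$ as a map from $X$ to $\Sigma$ does not depend on $s$.

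Now $X$ is homotopy equivalent to a complex of dimension at most $n-1$, and $\pi\colon\Sigma\to X$ is $n$-connected. Hence $\pi_*\colon[X,\Sigma]\to[X,X]$ is bijective, and every $s$ is mapped to the class of the identity. So $\rho$ is independent of $s$, although different choices of $s$ need not be homotopic in $S^*X$. As $\rho\circ m_*$ is the identity, $(\rho,p)$ is an isomorphism by \eqref{mss}. A diffeomorphism, together with isomorphisms of the bundles, carries $\rho_s$ to the map belonging to the transported $1$-form. This proves naturality.

Next let $Z\to B$ be a bundle with fiber $X$, and form $T^*Z^\circ$, $B^*Z$, and $\Sigma_Z$ fiberwise. By Theorem \ref{known}(c), the sequence \eqref{mss} for this family is a part of the exact sequence of the pair $(B^*Z,\Sigma_Z)$,
$$\cdots\to K^i(T^*Z^\circ)\xrightarrow{\ \epsilon\ }K^i(Z)\xrightarrow{m_*}K^i(\Sigma_Z)\xrightarrow{\ \delta\ }K^{i+1}(T^*Z^\circ)\to\cdots.$$
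The map $\Sigma_Z\to Z$ is $n$-connected, since it is so on each fiber. If $B$ is a finite graph, $Z$ is homotopy equivalent to a complex of dimension at most $n$. Then $\Sigma_Z\to Z$ has a right homotopy inverse, and the sequence breaks up into split short exact sequences.

Finally let $n$ be even, let $B$ be a closed oriented surface of genus two, and let $\phi$ be the inclusion of $B$ as a factor in $M=B\times\C P^{n/2-1}$. Remove from each fiber $\{y\}\times M$ of $B\times M\to B$ a small open ball around $\phi(y)$, and call the resulting bundle $Z$. Choose $a_1,a_2\in H^1(M;\Q)$ with $\phi^*(a_1a_2)\ne0$. The class $1\times a_i-\phi^*a_i\times1$ vanishes on the graph of $\phi$, so it comes from a class $u_i\in H^1(Z,\partial Z;\Q)$. The Euler class $e$ of the vertical tangent bundle is pulled back from the top degree of $M$. Therefore
$$\int_Ze\,u_1u_2=\chi(M)\int_B\phi^*(a_1a_2)\neq0,$$
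and $e\,u_1$ is nonzero in $H^*(Z;\Q)$. Under the Chern character and the Thom isomorphism in cohomology, $\epsilon\otimes\Q$ becomes the map $H^*(Z,\partial Z;\Q)\to H^*(Z;\Q)$, $u\mapsto e\,u$. Thus $\epsilon\ne0$, and $m_*$ is not injective. Theorem \ref{t1} is proved.

\subsection{The Homotopy Type}

Lemma \ref{cart} applies to the extension \eqref{ext}. We use it repeatedly with $f=1$ and pass to the limit. Writing $\times^h$ for the homotopy fiber product over $\Map(W,BU)$, we find that the first map in the chain
\begin{equation}\label{chain}
\begin{aligned}
\cP_k(\fS)&\longrightarrow\Map(W,BU(k))\times^h\cP(\fS)\\
&\longleftarrow\Map(W,BU(k))\times^h\Map(Y,BU)\\
&\longrightarrow\Map(W,BU(k))\times^h\Map(V,BU)\ \longleftarrow\ \cM_k
\end{aligned}
\end{equation}
is a weak equivalence. The second map is induced by $\iota$. Since $\iota$ preserves ranks and is an isomorphism in $K$-theory, $\cP(C(Y))\to\cP(\fS)$ is a weak equivalence, and so is the second map. The third is one by Lemma \ref{top}(a). The last map is the inclusion of the strict fiber product. It is a weak equivalence because restriction from $V$ to $W$ is a fibration. We conclude that $\cP_k(\fS)\simeq\cM_k$ and that stabilization corresponds to $\cM_k\to\Map(V,BU)$.

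The space $\cP_k(C(Y))=\Map(Y,BU(k))$ maps compatibly to all terms of \eqref{chain}. In particular, $e_E$ corresponds to the point $E$ of $\cM_k$. By Section 1.1, \eqref{corner}, and \eqref{loop},
$$\Ell(E,0)\simeq\Omega(\cP_k(\fS),e_E)\simeq\Omega(\cM_k,E).$$
To include $F$, we apply Lemma \ref{cart} with $f=f_F$ and $l=0$. The lower map $q\mapsto0\oplus q$ is a weak equivalence, hence so is the upper one. Taking loops at $e_E$, we see that
\begin{equation}\label{noF}
\Ell(E,0)\to\Ell(E,F),\qquad A\mapsto A\oplus1_F,
\end{equation}
is a weak equivalence. This proves Theorem \ref{t2}.

\begin{remark}\label{bdry}
Let $C$ be a component of $\partial X$, let $\fS_C$ be the algebra of boundary symbols over $C$, and let $(V_C,W_C)$ be the part of $(V,W)$ over $C$. Then $\fS_C$ is an extension of $C(W_C)$ by the compact-valued functions on $S^*C$. The above argument applies to it, with $C$ in place of $Y$ and part (b) of Theorem \ref{known} in place of part (c). It gives
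$$\cP_k(\fS_C)\simeq\Map\big((V_C,W_C),(BU,BU(k))\big).$$
Every map in \eqref{chain} commutes with restriction to $C$. So the boundary symbol corresponds to the restriction of maps from $V$ to $V_C$.
\end{remark}

\subsection{The Stable Range}

Let $Q$ be a homotopy fiber of $\cM_k\to\Map(V,BU)$. It is also a homotopy fiber of $\Map(W,BU(k))\to\Map(W,BU)$, that is, the space of sections of a fibration over $W$ with fiber $U/U(k)$. This fiber is $2k$-connected, and its homotopy group in degree $2k+1$ is $\Z$. All the associated coefficient systems are trivial, because the fibration is pulled back from the simply connected space $BU$.

Suppose that $j_0=2k-d\ge0$. By Lemma \ref{top}(c), the groups
$$H^{q-i}\big(W;\pi_q(U/U(k))\big)$$
vanish for all $q$ if $-1\le i\le j_0$. For $i=j_0+1$, the only nonzero one is $H^d(W)$, which belongs to $q=2k+1$. Obstruction theory shows that $Q$ is nonempty and $j_0$-connected, and that the primary difference class is an isomorphism $\pi_{j_0+1}Q\cong H^d(W)$.

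All fibers being connected, $\cM_k\to\Map(V,BU)$ is bijective on $\pi_0$. This is the assertion on projections. At the base point $E$, the homotopy sequence reads
$$\pi_{j+1}\Ell\xrightarrow{\kappa_{j+1}}K_{j+2}(\fS)\to\pi_{j+1}Q\to\pi_j\Ell\xrightarrow{\kappa_j}K_{j+1}(\fS)\to\pi_jQ,$$
and the rest of Theorem \ref{t3} follows.

\subsection{The Invariants in Arbitrary Rank}

Composition with $c$ maps $\cM_k$ to
$$\cN=\prod_{r\le k}\Map(V,K(\Z,2r))\times\Map\big((V,W),(\EM_{>k},*)\big).$$
For every base point, the slant product with the class of $S^{j+1}$ gives
$$\pi_{j+1}\cN=\bigoplus_{r\le k}H^{2r-1-j}(V)\oplus\bigoplus_{r>k}H^{2r-1-j}(V,W).$$

\begin{definition}
The homomorphism $z$ is the map $\pi_j\Ell(E,F)\cong\pi_{j+1}\cM_k\to\pi_{j+1}\cN$, followed by the duality isomorphisms of Lemma \ref{top}(b).
\end{definition}

By excision, $H^*(V,W)$ is the direct sum of the groups $H^*(V_C,W_C)$. The last assertion of Theorem \ref{t4}(a) therefore follows from Remark \ref{bdry}.

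To estimate the kernel and the cokernel of $z$, we factor $\cM_k\to\cN$ through the homotopy fiber $\cM'$ of
$$\Map(V,BU)\to\Map(W,\EM_{>k}),\qquad g\mapsto c_{>k}\circ g|_W.$$
This space has three descriptions as a homotopy fiber product, and we use them in turn.

First, $\cM'\simeq\Map(W,B')\times^h\Map(V,BU)$. So $\cM_k\to\cM'$ is a homotopy pull-back of $\Map(W,BU(k))\to\Map(W,B')$. We apply Lemmas \ref{isog} and \ref{fibers} with $L=W$, $d'=2n-2$, and $i=j+1$. They show that $\pi_{j+1}\cM_k\to\pi_{j+1}\cM'$ is a $\Pi$-isogeny for the set $\Pi$ of primes $\ell$ with $2k+2\ell-2\le2n-1+j$, that is,
\begin{equation}\label{primes}
\ell\le n-k+(j+1)/2.
\end{equation}

Secondly, $\cN$ is equivalent to the homotopy fiber of $\Map(V,\EM)\to\Map(W,\EM_{>k})$. So $\cM'\to\cN$ is a homotopy pull-back of $\Map(V,BU)\to\Map(V,\EM)$. The same lemmas, now with $L=V$ and $d'=2n-1$, show that on $\pi_{j+1}$ this map is an isogeny for the primes with $2\ell+1\le2n+j$. These primes, as well as those in \eqref{primes}, are less than $n+j/2$. This proves Theorem \ref{t4}(a).

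Thirdly, $\cM'$ is the homotopy fiber product of
$$\Map(V,BU)\longrightarrow\Map(V,\EM_{>k})\longleftarrow\Map\big((V,W),(\EM_{>k},*)\big).$$
Put $\Gamma=\pi_1\cM'$. By Lemma \ref{top}(b), the Mayer--Vietoris sequence of homotopy groups for this product is \eqref{gamma}. For $j=0$, condition \eqref{primes} says that $\ell\le n-k$. This proves Theorem \ref{t4}(b).

\begin{proof}[Proof of Corollary \ref{c5}]
(a) By \eqref{noF} we may assume $F=0$. The operators in question are those whose symbol lies in $\iota(C(Y,\End E))$. Their classes form the image of $\pi_1\Map(Y,BU(k))$ in $\pi_1\cM_k$.

Let $k\ge n$. The pair $(BU,BU(k))$ is $(2k+1)$-connected and $S^1\times Y$ has dimension $2n$, so this image maps onto $K^1(Y)$. Since $\kappa_0$ is injective, the image is all of $\pi_1\cM_k$. Now let $k<n$. The relative class $z_n$ vanishes on loops of maps with values in $BU(k)$. But it does not vanish identically, because its image has finite index in $H_0(S^*\partial X)=\Z^\beta$.

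(b) In view of Theorem \ref{t3}, we need only consider $k<n$. The kernel of $H_0(S^*\partial X)\to H_0(\Sigma)=\Z$ is an infinite subgroup of the target of $z$. Its preimage $J$ under $z$ is infinite, as $z$ has finite cokernel. On $\kappa_0(J)$ all absolute Chern classes vanish. Thus $\kappa_0(J)$ lies in the kernel of $\pi_1\Map(V,BU)\to\pi_1\Map(V,\EM)$, which is finite by Lemma \ref{isog}.

(c) There is no prime $\le n-k=1$, so $\pi_0\Ell(E,F)\cong\Gamma$. We have $H_1(\Sigma)=H_1(X)$ by Lemma \ref{top}(a). Moreover, $H_1(S^*\partial X)\to H_1(\partial X)$ is onto: the fibers are connected for $n\ge3$, and the bundle is trivial for $n=2$. The first map in \eqref{gamma} is therefore onto, and we are left with the exact sequence
\begin{equation}\label{critical}
0\to\pi_0\Ell(E,F)\xrightarrow{(\kappa_0,z_n)}K_1(\fA/\fK)\oplus\Z^\beta\longrightarrow\Z.
\end{equation}
On $\Z^\beta$ the last map is, up to sign, the sum of the coordinates. Its kernel is thus isomorphic to $K_1(\fA/\fK)\oplus\Z^{\beta-1}$.

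(d) The Whitney sum is an equivalence from $BU(1)\times(BSU,*)$ to $(BU,BU(1))$. The quotient $V/W$ is the one-point compactification of $S^*\partial X\times\R^2$, and $\Omega^2BSU\simeq BU$ by Bott periodicity. Hence
$$\cM_1\simeq\Map(V,K(\Z,2))\times\Map(S^*\partial X,BU).$$
It remains to take $\pi_1$ and to note that $H^1(V)=H^1(X)$.
\end{proof}

\begin{remark}\label{spheres}
By means of $m$ and $\rho_s$, the group of homotopy classes of automorphisms of $E$ is a retract of $\pi_0\Ell(E,0)$. For $X=S^q\times[0,1]$, $q\ge2$, and $E=\C^2$, this retract is $\pi_q(U(2))=\pi_q(S^3)$. So the finite groups left undetermined in Theorem \ref{t4} include the higher homotopy groups of $S^3$.
\end{remark}

\section{Index Theory}

Let $A\in\Ell(E,F)$. The associated loop in $\Map(V,BU)$ classifies a virtual bundle $E-k+x$ over $S^1\times V$, where
$$x\in K^0(S^1\times V,\,*\times V)=K^1(V).$$
The equivalence \eqref{loop} is the clutching construction. Up to a universal sign, $x$ is therefore the element corresponding to $[A]\in K_1(\fA/\fK)$. Let $t$ be the generator of $H^1(S^1)$, and write
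$$\ch x=t\times\sum_rx_r,\qquad x_r\in H^{2r-1}(V;\Q)=H^{2r-1}(\Sigma;\Q).$$
We saw in Section 1.3 that $p[A]=\pm\delta x$. By \cite[Theorem 2.12]{AS}, $\ind_t(y)$ is, up to a sign depending on $n$, the integral of $\ch(y)\,\cT$ over $T^*X^\circ$. Hence \eqref{bdm} and Stokes' theorem give
\begin{equation}\label{stokes}
\ind A=\pm\sum_{b=0}^{n-1}\big\langle x_{n-b}\,\cT_b,[\Sigma]\big\rangle,
\end{equation}
with a sign independent of $A$, $E$, and $F$. We orient $\Sigma$ so that this sign is $(-1)^{n-1}$.

Next we write the total Chern class as
$$c(E-k+x)=c(E)+t\times\sum_r\zeta_r,\qquad\zeta_r\in H^{2r-1}(\Sigma).$$
By the definition of $z$ and Lemma \ref{top}(b), $\zeta_r$ is Poincar\'e dual to $z_r(A)$ if $r\le k$, and to the image of $z_r(A)$ in $H_*(\Sigma)$ if $r>k$. All products of Chern classes of $x$ of positive degree vanish, since $t^2=0$. Newton's formula thus reduces to
$$c(x)=1+t\times\sum_r(-1)^{r-1}(r-1)!\,x_r.$$
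From $c(x)=c(E)^{-1}c(E-k+x)$ we now obtain
$$x_r=\frac{(-1)^{r-1}}{(r-1)!}\sum_{a=0}^{r-1}\bar c_a\,\zeta_{r-a}.$$
We insert this in \eqref{stokes}. The Todd class of $TX\otimes\C$ is a polynomial in the Pontryagin classes, so only even $b$ contribute, and the signs cancel. Collecting the terms with $a+b=n-r$ yields \eqref{index}.

The assertion on the terms with $r>k$ follows from Theorem \ref{t4}(a). If $r\le k$ and $2k\le n$, then $\tau_{n-r}$ is a class on $X$ of degree $2(n-r)\ge n$, hence zero.

Suppose finally that $X\subset\R^n$ and that $E$ is trivial. Then $\tau_0=1/(n-1)!$, and all other $\tau_q$ vanish. For $k<n$ this gives \eqref{flat}. The map
$$H_1(X)\to H_1(X,\partial X)\cong H_1(\R^n,\R^n\setminus X^\circ)$$
factors through $H_1(\R^n)=0$, so $H_1(\partial X)\to H_1(X)$ is onto. For $k=n-1$ we may therefore use \eqref{critical}. By the computation above, the Chern number $\langle\zeta_n,[\Sigma]\rangle$ of a class $y\in K_1(\fA/\fK)$ is $(n-1)!\,\ind_t(py)$. A pair $(y,g)$ thus comes from an element of $\Ell(E,F)$ if and only if
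$$g_1+\dots+g_\beta=(n-1)!\,\ind_t(py).$$
The map $p$ is onto by \eqref{mss}, and $\ind_t$ is onto, since it takes the value $1$ on the Bott element of a ball in $X^\circ$. So every $g$ whose sum is divisible by $(n-1)!$ occurs. This completes the proof of Theorem \ref{t6}.

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R. Bott. The index problem for manifolds with boundary. In \emph{Differential Analysis (Bombay, 1964)}, 175--186. Oxford Univ. Press, 1964.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer. The index of elliptic operators III. \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{Bo} A. Borel. Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts. \emph{Ann. of Math.} 57 (1953), 115--207.

\bibitem{Bt} R. Bott. The space of loops on a Lie group. \emph{Michigan Math. J.} 5 (1958), 35--61.

\bibitem{B} L. Boutet de Monvel. Boundary problems for pseudo-differential operators. \emph{Acta Math.} 126 (1971), 11--51.

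\bibitem{BDF} L.~G. Brown, R.~G. Douglas, and P.~A. Fillmore. Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras. In \emph{Lecture Notes in Math.} 345, 58--128. Springer, 1973.

\bibitem{Ca} H. Cartan. Sur les groupes d'Eilenberg--Mac Lane II. \emph{Proc. Nat. Acad. Sci. USA} 40 (1954), 704--707.

\bibitem{DS} C. Debord and G. Skandalis. Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus. arXiv:1705.09588.

\bibitem{ESS} E. Ewert, A.~Yu. Savin, and E. Schrohe. Elliptic boundary value problems and partial group actions. arXiv:2605.29750.

\bibitem{H} A. Hatcher. \emph{Algebraic Topology}. Cambridge Univ. Press, 2002.

\bibitem{Ke} M.~A. Kervaire. Relative characteristic classes. \emph{Amer. J. Math.} 79 (1957), 517--558.

\bibitem{MNS} S.~T. Melo, R. Nest, and E. Schrohe. $C^*$-structure and $K$-theory of Boutet de Monvel's algebra. \emph{J. Reine Angew. Math.} 561 (2003), 145--175.

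\bibitem{MSS} S.~T. Melo, T. Schick, and E. Schrohe. A $K$-theoretic proof of Boutet de Monvel's index theorem for boundary value problems. \emph{J. Reine Angew. Math.} 599 (2006), 217--233. arXiv:math/0403059.

\bibitem{MSS2} S.~T. Melo, T. Schick, and E. Schrohe. Families index for Boutet de Monvel operators. \emph{M\"unster J. Math.} 6 (2013), 343--364. arXiv:1203.0482.

\bibitem{Pa1} R.~S. Palais. On the homotopy type of certain groups of operators. \emph{Topology} 3 (1965), 271--279.

\bibitem{Pa2} R.~S. Palais. Homotopy theory of infinite dimensional manifolds. \emph{Topology} 5 (1966), 1--16.

\bibitem{Ri} M.~A. Rieffel. The homotopy groups of the unitary groups of non-commutative tori. \emph{J. Operator Theory} 17 (1987), 237--254.

\bibitem{SSS} A.~Yu. Savin, B.~Yu. Sternin, and B.-W. Schulze. The homotopy classification and the index of boundary value problems for general elliptic operators. arXiv:math/9911055.

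\bibitem{Se} J.-P. Serre. Groupes d'homotopie et classes de groupes ab\'eliens. \emph{Ann. of Math.} 58 (1953), 258--294.

\bibitem{Th} R. Thom. L'homologie des espaces fonctionnels. In \emph{Colloque de topologie alg\'ebrique (Louvain, 1956)}, 29--39. Thone, Li\`ege, 1957.

\bibitem{Ts} K. Thomsen. Nonstable $K$-theory for operator algebras. \emph{$K$-Theory} 4 (1991), 245--267.

\end{thebibliography}

\end{document}
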